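# The Intuitionistic Determinacy Theorem: real-time witnesses, strong negations, and games on Baire space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Veldman proved over the intuitionistic system BIM that the Fan Theorem is equivalent to the statement that every continuous anti-strategy in $(\omega\times2)^\omega$ translates into a strategy. We strengthen the conclusion to an optimal real-time form, and prove that Kleene's Alternative is equivalent to a strong negation of the full theorem. Veldman left open whether Kleene's Alternative already follows from the existence of an anti-strategy that does not translate. We show that it does under Markov's Principle, but not in BIM, even with countable and continuous choice. Classically, we remove the restrictions to finite branching and to continuity. On Baire space the continuous theorem is equivalent to $\mathsf{ATR}_0$, and the $\Gamma$-measurable theorem is equivalent to $\Gamma$-determinacy.

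## 1. Introduction

### Setting

Players I and II alternately play $a_0,b_0,a_1,b_1,\dots$, with $a_n\in\omega$ and $b_n\in B$, where $B$ is $2$ or $\omega$. We write $\bar\alpha n$ for the initial segment of $\alpha$ of length $n$, and use juxtaposition for concatenation.

Let $W$ be the set of nonempty finite sequences of natural numbers. A strategy for II is an element $\tau$ of $S=B^W$. A strategy for I is a function $\sigma:B^{<\omega}\to\omega$. The resulting plays are
$$\alpha*\tau=(\alpha(0),\tau(\bar\alpha1),\alpha(1),\tau(\bar\alpha2),\dots),\qquad \sigma*\beta=(\sigma(\bar\beta0),\beta(0),\sigma(\bar\beta1),\beta(1),\dots).$$

An *anti-strategy* is a map $F:S\to\omega^\omega$. It answers $\tau$ with the play $\hat F(\tau)=F(\tau)*\tau$. A strategy $\sigma$ *translates* $F$ if
$$\forall\beta\in B^\omega\ \exists\tau\in S\ \ \sigma*\beta=\hat F(\tau).$$
Such a $\sigma$ wins every game whose payoff set contains the range of $\hat F$. We say that $F$ *translates* if such a $\sigma$ exists.

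A *tree* is a subset of $2^{<\omega}$ that is closed under initial segments and given by its characteristic function. A tree $T$ is

- *barred* if $\forall\gamma\exists m\ \bar\gamma m\notin T$;
- *bounded* if for some $m$ it has no node of length $m$;
- *infinite* if it has nodes of every length.

The Fan Theorem **FT** says that every barred tree is bounded. Kleene's Alternative **KA** says that some barred tree is infinite.

The system BIM of [V] is two-sorted intuitionistic arithmetic with full induction, in which the functions are closed under primitive recursion and terminating unbounded search. Markov's Principle is denoted by **MP**.

### Previous results

The strongest results known to me are Veldman's. They are proved in BIM, for $B=2$.

1. FT is equivalent to the Intuitionistic Determinacy Theorem: every continuous anti-strategy translates [V, Theorem 9.10]. An earlier version is in [V09]. The theorem extends to games with an explicit finite bound on each move of II.
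2. KA is equivalent to strong negations of special cases of the theorem, those for open payoff sets [V, Theorem 9.9].
3. KA implies the statement

   **NF:** there is a continuous anti-strategy that does not translate.

At the end of Section 9, Veldman writes that he did not find an argument proving KA from NF. Further equivalents of KA are collected in [D, §5.3].

### New results

A *real-time translation* of $F$ consists of a strategy $\sigma$ and a map $\beta\mapsto\tau_\beta$ such that $\sigma*\beta=\hat F(\tau_\beta)$ and $\tau_\beta(w)$ is a function of $w$ and $\bar\beta|w|$. Thus after $n$ rounds the witness is fixed at every position of the first $n$ rounds.

This is optimal: if $w$ consists of the first $n+1$ moves of I, then necessarily $\tau_\beta(w)=\beta(n)$. In [V] the witness is produced one bit at a time, with delays depending on $F$.

**Theorem 1** (BIM, $B=2$). *Every anti-strategy with a modulus of uniform continuity has a real-time translation. FT is equivalent to the statement that every continuous anti-strategy has a real-time translation.*

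The first assertion does not use FT, and this allows us to analyse the negations. Write $\gamma\mathrel\#\delta$ for $\exists n\,\gamma(n)\ne\delta(n)$, and consider:

**PF:** there is a continuous anti-strategy $F$ with $\forall\sigma\,\exists\beta\,\forall\tau\ \ \sigma*\beta\mathrel\#\hat F(\tau)$.

**KA$_\omega$:** there is a sequence $(T_n)$ of barred trees with $\neg\forall n\,(T_n\text{ is bounded})$.

PF is a negation-free strong negation of the full determinacy theorem.

**Theorem 2** (BIM, $B=2$).

(a) $\mathrm{PF}\leftrightarrow\mathrm{KA}$.

(b) $\mathrm{NF}\leftrightarrow\mathrm{KA}_\omega$. *In particular,* $\mathrm{KA}\to\mathrm{NF}\to\neg\mathrm{FT}$.

(c) *MP implies* $\mathrm{NF}\leftrightarrow\mathrm{KA}$.

**Theorem 3.** *Each of* $\mathrm{NF}\wedge\neg\mathrm{KA}$ *and* $\neg\mathrm{FT}\wedge\neg\mathrm{NF}$ *is consistent with BIM together with the full schemes of countable and continuous choice.*

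So the implication left open in [V] is unprovable, and NF lies strictly between KA and $\neg$FT.

For $B=\omega$, translation of all continuous anti-strategies implies the omniscience principle LPO, by [V, Theorem 5.1]. We therefore treat this case classically.

**Theorem 4** ($\mathsf{RCA}_0$, $B=\omega$). *Every continuous anti-strategy translates if and only if* $\mathsf{ATR}_0$ *holds.*

For $B=\omega$, identify $S$ with $\omega^\omega$. Call $F$ *$\Gamma$-measurable* if all the sets $\{\tau:F(\tau)(n)=a\}$ belong to $\Gamma$.

**Theorem 5** (ZF+DC, $B=\omega$). *Let $\Gamma$ be a Boolean algebra of subsets of $\omega^\omega$ that contains the clopen sets and is closed under continuous preimages. The following are equivalent.*

(i) *Every game with payoff set in $\Gamma$ is determined.*

(ii) *Every $\Gamma$-measurable anti-strategy translates.*

(iii) *Every $\Gamma$-measurable anti-strategy translates, with a witness $\tau_\beta$ depending continuously on $\beta$.*

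Borel determinacy [M75] now gives the following.

**Corollary** (ZFC). *For an arbitrary payoff set $X\subseteq\omega^\omega$, player I has a winning strategy if and only if there is a Borel map $F$ with $\hat F(\tau)\in X$ for all $\tau$.*

One cannot simply apply determinacy to the range of $\hat F$. That set is a priori only analytic, and ZFC does not prove analytic determinacy [H]. For the same reason, Theorem 5 shows that ZFC does not prove translation for the Boolean algebra generated by the analytic sets.

## 2. Conventions

Finite sequences are coded by numbers as in [V], with code at least length. Listing $W$ in order of code identifies $S$ with $B^\omega$. We use Cantor's pairing function $J$.

In BIM and $\mathsf{RCA}_0$, continuous maps are given by codes that enumerate finite input–output information. For $B=2$, a *modulus* for $F$ is a function $\mu$ such that $F(\tau)(n)$ depends only on $\bar\tau\mu(n)$.

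In [V], strategies also read the player's own earlier moves. This makes no difference. There are continuous maps $i$ from our strategies to those of [V], ignoring one's own moves, and $j$ in the other direction, recomputing them. Both preserve the set of consistent plays, and $j\circ i$ is the identity. If $\varphi$ is an anti-strategy in the sense of [V], then $\varphi\circ i=\hat F$ for one of ours, and its range is contained in that of $\varphi$. Conversely, $\hat F\circ j$ has the same range as $\hat F$. So the determinacy theorem, NF and PF have the same meaning in both formats.

## 3. Constructing a translation

### An auxiliary game

Let $E=\{e_0,e_1,\dots\}$ be a finite or countably infinite set, listed without repetition. Suppose it is partitioned into possibly empty sets $E_a$ for $a\in\omega$, and let $f:B^E\to\omega$.

In the game $G_a$, the values $x(e_0),x(e_1),\dots$ are chosen in this order, with perfect information. *Spoiler* chooses the values on $E_a$ and *Builder* chooses the others. Builder wins if $f(x)=a$.

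The next lemma is a familiar observation about coalitions, used for instance by Marks [Mk, §2].

**Lemma 1.** *If every $G_a$ is determined, then Builder has a winning strategy in some $G_a$. If $E$ is finite and $B=2$, such an $a$ and such a strategy can be computed primitive recursively from the data, provably in BIM.*

*Proof.* Otherwise choose a winning strategy for Spoiler in each $G_a$. Define $x(e_k)$ recursively, using the strategy for the $a$ with $e_k\in E_a$. Then $x$ follows all these strategies. Hence $f(x)\ne a$ for every $a$, which is absurd.

In the finite case, the argument needs only the finitely many $a$ that are values of $f$ or satisfy $E_a\neq\emptyset$. Backward induction decides each of these games and supplies a winning strategy. ∎

A winning strategy for Builder in $G_a$ gives a map $g:B^{E_a}\to B^E$ such that
$$g(y){\restriction}E_a=y,\qquad f(g(y))=a,\qquad g(y)(e_k)\text{ depends only on the }y(e_j)\text{ with }j\le k.\tag{1}$$

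### Retractions

Fix an anti-strategy $F$ and a function $h:W\to\omega$ with $h(w)\ge|w|$. For $u\in\omega^{<\omega}$, let $C_u$ be the set of proper extensions of $u$. A map $r:S\to S$ is a *$u$-retraction* if:

- **(R1)** $r(\tau)(w)=\tau(w)$ for all $w\in C_u$;
- **(R2)** for every $w\in W$, the value $r(\tau)(w)$ is a function of a fixed finite set of coordinates $\tau(w')$, all satisfying $w'\in C_u$ and $h(w')\le h(w)$.

Such an $r$ is continuous and satisfies $r\circ r=r$. The identity is a $\langle\rangle$-retraction.

**Lemma 2.** *Let $r$ be a $u$-retraction and $n=|u|$. Suppose that $E\subseteq C_u$ is listed with $h$ nondecreasing, and that $F(r(\tau))(n)=f(\tau{\restriction}E)$ for all $\tau$. Put $E_a=\{w\in E:w(n)=a\}$, and suppose that Builder has a winning strategy in $G_a$.*

*Then for every $b\in B$ there is a $ua$-retraction of the form $r_b=r\circ q_b$, all of whose values $\rho$ satisfy*
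$$F(\rho)(n)=a\qquad\text{and}\qquad\rho(ua)=b.\tag{2}$$

*Proof.* Take $g$ as in (1). Define $\tau'=q_b(\tau)$ as follows.

- Put $\tau'(ua)=b$, and let $\tau'$ agree with $\tau$ on $C_{ua}$. This defines $\tau'$ on $E_a$.
- On $E\setminus E_a$, let $\tau'$ agree with $g(\tau'{\restriction}E_a)$.
- Put $\tau'(w)=0$ at all remaining $w$.

By (1) and the ordering of $E$, the map $q_b$ is a $ua$-retraction. The composite $r_b$ satisfies (R1) because $C_{ua}\subseteq C_u$. It satisfies (R2) by applying (R2) first to $r$ and then to $q_b$.

Finally, $\tau'{\restriction}E=g(\tau'{\restriction}E_a)$, so $F(r(\tau'))(n)=a$. Since $ua\in C_u$, we also have $r(\tau')(ua)=\tau'(ua)=b$. ∎

**Lemma 3.** *Suppose we have $u_v$, $r_v$ and $\sigma(v)$ for all $v\in B^{<\omega}$, starting from $u_{\langle\rangle}=\langle\rangle$ and $r_{\langle\rangle}=\mathrm{id}$. Suppose that $u_{vb}=u_v\sigma(v)$, and that $r_{vb}$ is obtained from $r_v$ by Lemma 2 with $a=\sigma(v)$. Then $\sigma$ translates $F$, with a witness $\tau_\beta$ such that $\tau_\beta(w)$ depends only on $w$ and $\bar\beta h(w)$.*

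*Proof.* Fix $\beta$, and write $u_n,r_n$ for $u_{\bar\beta n},r_{\bar\beta n}$. For $m\ge n$, every value of $r_m$ is a value of $r_n$, and hence a fixed point of $r_n$.

If $n\ge h(w)$, every $w'\in C_{u_n}$ satisfies $h(w')\ge|w'|>n\ge h(w)$. By (R2), the $w$-coordinate of $r_n$ is then constant. By the previous paragraph, this constant is the same for all $n\ge h(w)$. Call it $\tau_\beta(w)$. It depends only on $w$ and $\bar\beta h(w)$.

Let $\mathbf 0$ be the zero strategy. The points $r_m(\mathbf 0)$ converge to $\tau_\beta$, and they are fixed by $r_n$ for $m\ge n$. Since $r_n$ is continuous, $r_n(\tau_\beta)=\tau_\beta$ for every $n$. Applying (2) to $r_{n+1}$ gives
$$F(\tau_\beta)(n)=\sigma(\bar\beta n),\qquad\tau_\beta(u_{n+1})=\beta(n)$$
for every $n$. This says that $\hat F(\tau_\beta)=\sigma*\beta$. ∎

The proofs of Lemmas 2 and 3 are constructive, and neither uses continuity of $F$.

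### Proof of the first assertion of Theorem 1

Let $B=2$, let $\mu$ be a modulus for $F$, and take $h(w)=|w|$. The function $\Phi(n,t)=F(t0^\omega)(n)$, for $t\in2^{<\omega}$, exists by unbounded search.

Call a $u$-retraction *finitary* if all but finitely many of its coordinates outside $C_u$ are identically $0$. It is then described by $u$ and finitely many truth tables, and so by one number. The identity is finitary.

Let $r$ be a finitary $u$-retraction and $n=|u|$. Let $E\subseteq C_u$ be the finite set of input coordinates used by the first $\mu(n)$ coordinates of $r$. List $E$ by length, breaking ties by code. Then $F(r(\tau))(n)=f(\tau{\restriction}E)$, where the table of $f$ is computed from $r$, $\mu$ and $\Phi$.

Lemma 1 supplies $a$ and a winning strategy for Builder. Lemma 2 then supplies a $ua$-retraction $r_b$ for each $b<2$. These are finitary, since on $C_u\setminus C_{ua}$ they vanish outside $E\cup\{ua\}$, and outside $C_u$ they vanish wherever $r$ vanishes identically.

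This step is primitive recursive in $\mu$ and $\Phi$. So the function $v\mapsto(u_v,r_v,\sigma(v))$ exists in BIM, and Lemma 3 gives a real-time translation. ∎

## 4. Trees and anti-strategies

In this section we work in BIM with $B=2$.

Let $F$ be continuous. Let $T^F_n$ consist of those $t\in2^{<\omega}$ for which the first $|t|$ entries of the code of $F$ do not yet supply the $n$-th output value from an initial segment of $t$. This is a barred tree. If it has no node of length $m$, then $F(\tau)(n)$ depends only on $\bar\tau m$. By unbounded search:
$$\text{if every }T_n^F\text{ is bounded, then }F\text{ has a modulus.}\tag{3}$$

The next lemma goes in the opposite direction. It adapts the path-following argument of [V, Lemma 5.3].

**Lemma 4.** *For every sequence $(T_n)$ of barred trees there is a continuous anti-strategy $F$ such that:*

(a) *if $F$ translates, then every $T_n$ is bounded;*

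(b) *if $T_0$ is infinite, then $F$ witnesses PF.*

*Proof.* For a code $x$ of a finite sequence, $b<2$ and $m\in\omega$, let $R_n(x,b,m)$ be the decidable statement that one of the following holds:

- $T_n$ has no node of length $m$;
- $T_n$ has a node of length $m$ extending $x\langle1-b\rangle$, but none extending $x\langle b\rangle$.

Extensions need not be proper. We claim that
$$R_n(x,0,m_0)\wedge R_n(x,1,m_1)\ \to\ T_n\text{ is bounded}.\tag{4}$$
It suffices to show that the second alternative cannot hold in both cases. If it does, then $m_0,m_1>|x|$, and by symmetry we may assume $m_0\le m_1$. There is a node of length $m_1$ extending $x0$. Its restriction to length $m_0$ contradicts the second alternative for $(x,0,m_0)$.

Next, for every $c:\omega\to2$ and every $n$, there are $x,m$ with $R_n(x,c(x),m)$. To see this, define $\delta(j)=c(\bar\delta j)$ and find $m$ with $\bar\delta m\notin T_n$. If $T_n$ has no node of length $m$, any $x$ will do. Otherwise let $j\le m$ be largest such that $\bar\delta j$ has an extension of length $m$ in $T_n$. Then $j<m$, and $x=\bar\delta j$ works.

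Define $F(\tau)$ two values at a time. If $u$ consists of its first $2n$ values, let the next two be the least pair $(x,m)$ satisfying $R_n(x,\tau(u\langle x\rangle),m)$. The search terminates by the preceding paragraph, and it inspects finitely many values of $\tau$. So $F$ is continuous. Every play $(a_0,b_0,a_1,\dots)$ of the form $\hat F(\tau)$ satisfies
$$R_n(a_{2n},b_{2n},a_{2n+1})\quad\text{for all }n.\tag{5}$$

Given $\sigma$ and $n$, put $v=0^{2n}$, $x=\sigma(v)$, $m_b=\sigma(vb)$ and $\beta_b=vb0^\omega$. If $\sigma$ translates $F$, then (5) applied to $\sigma*\beta_b$ gives $R_n(x,b,m_b)$ for both $b$. Now (4) proves (a).

For (b), take $n=0$. By (4) and decidability, there is $b<2$ with $\neg R_0(x,b,m_b)$. By (5), the play $\sigma*\beta_b$ differs from every $\hat F(\tau)$ in one of its first three entries. ∎

The following lemma is a simultaneous version of the longest-path argument by which weak König's lemma implies FT; see [I] and [V, Theorem 2.6].

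**Lemma 5.** *For every sequence $(T_n)$ of barred trees there is an infinite tree $L$ with the following property. For every $\gamma\in2^\omega$ there is a function $\mu$ such that, for all $n$,*
$$T_n\text{ has a node of length }\mu(n)\ \to\ \exists k\ \bar\gamma k\notin L.\tag{6}$$

*Proof.* Let $L_n$ consist of those $t\in2^{<\omega}$ such that, for every $m\le|t|$, if $T_n$ has a node of length $m$ then $\bar tm\in T_n$. This is a tree. It has a node of any given length $l$: take a longest node of $T_n$ of length at most $l$, and pad it with zeros. If $T_n$ is empty, any sequence will do.

For a finite or infinite sequence $t$, let $t^{[n]}(j)=t(J(n,j))$, as far as this is defined. Put
$$L=\{t\in2^{<\omega}:\forall n<|t|\ \ t^{[n]}\in L_n\}.$$
Interleaving nodes of the trees $L_n$ shows that $L$ is an infinite tree.

Given $\gamma$, let $\mu(n)$ be the length of the shortest initial segment of $\gamma^{[n]}$ outside $T_n$. If $T_n$ has a node of that length, this segment is also outside $L_n$. Every sufficiently long initial segment of $\gamma$ is then outside $L$. ∎

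**End of the proof of Theorem 1.** Under FT, every continuous $F$ has a modulus by (3), and hence a real-time translation. The converse follows from Lemma 4(a). ∎

**Proof of Theorem 2.** (a) KA implies PF by Lemma 4(b).

Conversely, let $F$ witness PF, and apply Lemma 5 to $(T_n^F)$. We show that the infinite tree $L$ is barred. Given $\gamma\in2^\omega$, take $\mu$ as in (6) and define
$$F'(\tau)(n)=\begin{cases}F(\tau)(n)&\text{if }T_n^F\text{ has no node of length }\mu(n),\\0&\text{otherwise.}\end{cases}$$
Then $\mu$ is a modulus for $F'$. By Theorem 1, some $\sigma$ translates $F'$. Applying PF to this $\sigma$, we obtain $\beta$ and then $\tau$ with
$$\widehat{F'}(\tau)=\sigma*\beta\mathrel\#\hat F(\tau).$$
Both plays follow $\tau$, so they first differ at a move of I. Thus $F'(\tau)(n)\ne F(\tau)(n)$ for some $n$. For this $n$, the tree $T_n^F$ has a node of length $\mu(n)$. By (6), $\gamma$ leaves $L$.

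(b) If $F$ does not translate, then by (3) and Theorem 1 the trees $T_n^F$ witness KA$_\omega$. The converse follows from Lemma 4(a).

(c) Let $(T_n)$ witness KA$_\omega$, and take $L$ from Lemma 5. If $\gamma$ never left $L$, then (6) would show that every $T_n$ is bounded. Hence $\neg\neg\exists k\,\bar\gamma k\notin L$ for every $\gamma$. By MP, $L$ is barred. ∎

## 5. Independence

We prove Theorem 3, arguing classically in the metatheory. By Theorem 2(b), we may replace NF by KA$_\omega$.

We use topological semantics for analysis, as in [Mo], but with a restricted domain of functions. For other separations of fan principles by Kripke and Heyting-valued models, see [LD].

### The models

Let $X$ be a dense subspace of $(2^\omega)^\omega$, with points $p=(p_0,p_1,\dots)$. A *cylinder* is a subset of $(2^\omega)^\omega$ obtained by prescribing finitely many bits.

Let $D_X$ consist of the maps $\xi:X\to\omega^\omega$ for which there are a number $k$ and one oracle machine that computes $\xi(p)$ from $p_0\oplus\dots\oplus p_k$ for every $p\in X$.

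Number variables range over $\omega$ and function variables over $D_X$. Terms are evaluated pointwise. The truth value $[\![t=t']\!]$ of a numerical equation is the clopen set of points where it holds. Equality of functions is interpreted extensionally. Compound formulas receive the usual truth values in the open sets of $X$. In particular, $\exists$ is union and $\forall$ is the interior of the intersection.

**Lemma 6.** *This is a model of BIM, and of Troelstra's system EL.*

*Proof.* Numerical terms denote locally constant functions, so intuitionistic logic with equality is sound. The domain $D_X$ contains the constant maps with computable value and is closed under the primitive recursive operations. Full induction holds by external induction, since the numbers are standard.

It remains to check unbounded search, that is, quantifier-free number choice. Suppose $p\in[\![\forall n\exists m\ \xi(n,m)=0]\!]$. Choose a cylinder $V\ni p$ with $V\cap X$ inside this open set. For $q\in V\cap X$, let $\eta(q)(n)$ be the least $m$ with $\xi(q)(n,m)=0$. For $q\in X\setminus V$, let it be $0$. Then $\eta\in D_X$ and $V\cap X\subseteq[\![\forall n\ \xi(n,\eta(n))=0]\!]$. ∎

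For an open set $U\subseteq X$, the definitions give two facts.

- The statements that $\xi$ is a tree, an infinite tree, a bounded tree, or a sequence of bounded trees each hold on $U$ exactly when they are true of $\xi(p)$ for every $p\in U$.
- A tree $\xi$ is barred on $U$ exactly when there are no $\eta\in D_X$ and $p\in U$ such that $\eta(p)$ is an infinite path through $\xi(p)$.

Let $K^y$ be Kleene's tree [K] relative to $y$. It is uniformly computable from $y$, it is infinite, and it has no $y$-computable infinite path. Write $K$ for the unrelativized tree.

### A model of KA$_\omega\wedge\neg$KA

Call $x\in2^\omega$ *full* if $\forall n\exists j\ x(J(n,j))=1$. Put
$$X=\{p:p_0\text{ is full}\}\ \cup\ \{p:\text{every }p_i\text{ is computable}\}.$$

*KA$_\omega$ holds.* Define a sequence of trees in $D_X$ by
$$T_n(p)=\{t\in K:\forall j<|t|\ \ p_0(J(n,j))=0\}.$$
If $p_0$ is full, every $T_n(p)$ is finite. At every other point of $X$, all values $\eta(p)$ with $\eta\in D_X$ are computable, so none is a path through $K$. Thus "every $T_n$ is barred" has truth value $X$.

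Every cylinder contains a point with only finitely many nonzero bits. That point is in $X$, and there $T_n(p)=K$ for some $n$. So "every $T_n$ is bounded" has empty truth value.

*KA has empty truth value.* Suppose that $\xi$ is an infinite barred tree on $V\cap X$, where $V$ is a cylinder. Choose $k$ so that $V$ and $\xi$ depend only on $p_0,\dots,p_k$.

Choose $p\in V$ with $p_0$ full. By König's lemma, $\xi(p)$ has an infinite path $y$. Replace $p_{k+1}$ by $y$, obtaining $p'\in V\cap X$ with $\xi(p')=\xi(p)$. The projection $\eta(q)=q_{k+1}$ belongs to $D_X$, and $\eta(p')$ is a path through $\xi(p')$. This is a contradiction.

### A model of $\neg$FT $\wedge\ \neg$KA$_\omega$

Now let $X$ consist of the points $p$ satisfying one of the following:

- no $p_i$ equals $0^\omega$;
- for the least $i$ with $p_i=0^\omega$, every $p_j$ is computable from $p_0\oplus\dots\oplus p_{i-1}$.

*FT has empty truth value.* For $i\ge1$, put
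$$U_i=\{p\in X:p_0,\dots,p_{i-1}\ne0^\omega\},$$
$$T^i(p)=\{t\in K^{p_0\oplus\dots\oplus p_{i-1}}:\forall j<|t|\ \ p_i(j)=0\}.$$
The tree $T^i$ is barred on the open set $U_i$. Indeed, it is finite where $p_i\ne0^\omega$. Where $p_i=0^\omega$, every $\eta(p)$ is computable from $p_0\oplus\dots\oplus p_{i-1}$.

For large $i$, any given cylinder contains a point $p\in U_i$ with $p_j=0^\omega$ for all $j\ge i$. There $T^i(p)$ is infinite, so $p\notin[\![\mathrm{FT}]\!]$. The open set $[\![\mathrm{FT}]\!]$ is therefore empty.

*KA$_\omega$ has empty truth value.* Suppose that $\xi=(\xi_n)$ witnesses KA$_\omega$ on $V\cap X$. Choose $k$ so that $V$ and $\xi$ depend only on $p_0,\dots,p_k$. By prescribing further bits of these coordinates, arrange that none of them equals $0^\omega$ on $V$.

Let $p\in V\cap X$, and suppose that some $\xi_n(p)$ has an infinite path $y$. Then
$$p'=(p_0,\dots,p_k,1y,1^\omega,1^\omega,\dots)\in V\cap X.$$
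Let $\eta(q)$ be $q_{k+1}$ with its first bit deleted. Then $\eta(p')$ is a path through $\xi_n(p')$, which is impossible. Hence every $\xi_n(p)$ is finite. So "every $\xi_n$ is bounded" holds on the nonempty set $V\cap X$, a contradiction.

### Adding choice

A formula is *almost negative* if it contains no disjunction, and existential quantifiers occur only directly in front of atomic formulas.

Let GC be Troelstra's scheme of generalized continuity. The theory EL+GC contains BIM and proves continuous choice for arbitrary statements $\forall\alpha\exists\beta\,A(\alpha,\beta)$. It therefore proves all the schemes of countable and continuous choice in [V, §2.2].

We use two facts about Kleene's function realizability [T, §3.3]:

- every sentence provable in EL+GC is provably realizable in EL;
- EL proves that an almost negative sentence is realizable if and only if it is true.

Consequently, EL+GC is conservative over EL for almost negative sentences.

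The predicates "tree", "barred", "bounded" and "infinite" are almost negative once their bounded quantifiers are expressed primitive recursively. After rewriting $\neg\exists$ as $\forall\neg$, both
$$\neg(\mathrm{KA}_\omega\wedge\neg\mathrm{KA})\qquad\text{and}\qquad\neg(\neg\mathrm{FT}\wedge\neg\mathrm{KA}_\omega)$$
are equivalent to almost negative sentences. Our models show that EL proves neither. Hence EL+GC proves neither, and Theorem 3 follows. ∎

**Remark.** Veldman obtains his paired results for FT and KA by reducing each instance of a theorem to a single instance of FT. No such reduction exists for the determinacy theorem. If BIM proved that for every continuous $F$ there is one barred tree whose boundedness implies that $F$ translates, it would prove $\mathrm{NF}\to\mathrm{KA}$.

## 6. Games on Baire space

From now on the logic is classical and $B=\omega$.

### Proof of Theorem 5

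**(i)⇒(iii).** Let $F$ be $\Gamma$-measurable, and let $h(w)$ be the code of $w$. Given a $u$-retraction $r$, take $E=C_u$, listed in order of code. By (R2), there is $f$ with $F(r(\tau))(|u|)=f(\tau{\restriction}E)$.

Each $G_a$ is equivalent to an ordinary alternating game, in which both players move in round $k$ and only the move of the player who owns $e_k$ counts. Its payoff set is a continuous preimage of $\{\rho:F(\rho)(|u|)=a\}$, and so belongs to $\Gamma$. Thus every $G_a$ is determined.

Lemmas 1 and 2 therefore apply to every $u$-retraction. By DC there is a family as in Lemma 3. That lemma gives a translation with a continuous witness.

**(iii)⇒(ii)** is immediate.

**(ii)⇒(i).** We use the copycat argument, as in [B]. Let $X\in\Gamma$. Given $\tau$, define recursively
$$x_n=\tau(\langle1,y_0,\dots,y_{n-1}\rangle),\qquad y_n=\tau(\langle0,x_0,\dots,x_n\rangle).$$
The set $P=\{\tau:(x_0,y_0,x_1,y_1,\dots)\in X\}$ belongs to $\Gamma$. Put
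$$F(\tau)=\begin{cases}(0,x_0,x_1,\dots)&\text{if }\tau\in P,\\(1,y_0,y_1,\dots)&\text{if }\tau\notin P.\end{cases}$$
Each set $\{\tau:F(\tau)(n)=a\}$ is a Boolean combination of $P$ and clopen sets. So some $\sigma$ translates $F$, and its first move is $0$ or $1$. Consider any play $(a_0,b_0,a_1,b_1,\dots)$ following $\sigma$, and write it as $\hat F(\tau)$.

If the first move is $0$, then $\tau\in P$, $x_n=a_{n+1}$ and $y_n=b_{n+1}$. Hence $(a_1,b_1,a_2,b_2,\dots)\in X$. Fixing $b_0=0$ turns $\sigma$ into a winning strategy for the first player in the game $X$.

If the first move is $1$, then $\tau\notin P$, $x_n=b_n$ and $y_n=a_{n+1}$. Hence $(b_0,a_1,b_1,a_2,\dots)\notin X$. So $\sigma$ gives a winning strategy for the second player. ∎

### Proof of Theorem 4

We use Steel's theorem that $\mathsf{ATR}_0$ is equivalent to $\Sigma^0_1$-determinacy over $\mathsf{ACA}_0$ [S, §V.8].

The equivalence also holds over $\mathsf{RCA}_0$, because $\Sigma^0_1$-determinacy implies that the range of every function $g$ exists. To see this, let I name $n$. Player II must either exhibit a preimage of $n$ or declare that there is none, after which I may exhibit one. Player I has no winning strategy, and a winning strategy for II computes the range of $g$.

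**Translation implies $\Sigma^0_1$-determinacy.** Suppose that I wins exactly when the play has an initial segment in a set $D$, and that II has no winning strategy. For every $\tau$ there is then $u\in W$ such that the finite play of $u$ against $\tau$ has an initial segment in $D$. Put $F(\tau)=u0^\omega$ for the least such $u$. This map is continuous, and any translation of it is a winning strategy for I.

**$\Sigma^0_1$-determinacy implies translation.** To avoid the dependent choices in Theorem 5, we use a single closed game. As in Martin's cone theorem [M68], one player will defeat a strategy by writing it down.

For $z\in\omega^\omega$, define $\tau_z\in S$ by
$$\tau_z(\langle c_0,\dots,c_n\rangle)=z\big(\langle J(c_0,z(0)),\dots,J(c_n,z(n))\rangle\big).$$
Let $F$ be continuous. In the game $H$, player I plays $J(a_n,z(n))$ in round $n$, and II replies with $b_n$. Player I wins if
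$$\forall n\ \big(a_n=F(\tau_z)(n)\ \wedge\ b_n=\tau_z(\langle a_0,\dots,a_n\rangle)\big).\tag{7}$$
Since $F$ is total and continuous, this condition is $\Pi^0_1$. Adding a dummy first move exchanges the players, so $H$ is determined.

A strategy for II in $H$ is a function on codes of finite sequences of moves of I. It is therefore itself an element $z$ of $\omega^\omega$. Against this strategy, let I play $J(a_n,z(n))$ with $a_n=F(\tau_z)(n)$. By the definition of $\tau_z$, the replies are $b_n=\tau_z(\langle a_0,\dots,a_n\rangle)$. So (7) holds, and $z$ is not a winning strategy.

Hence I has a winning strategy in $H$. Let $\sigma$ give the first components of its moves. For any $\beta$, let $z$ be the sequence of second components that it plays against $\beta$. Then (7) says that $\sigma*\beta=\hat F(\tau_z)$. Thus $\sigma$ translates $F$. ∎
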